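# A short proof of the derived module-comodule correspondence, with a correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anno, Arkhipov and Logvinenko state that a homotopy adjoint $A_\infty$-algebra $A$ and $A_\infty$-coalgebra $C$ in a monoidal DG category have equivalent compact derived categories. With their definition of $D_c(C)$ this is false, already for the dual numbers. It is true in full generality once $D_c(C)$ is replaced by the category with which their argument identifies it, the thick hull of the free comodules on compact generators. We give a short self-contained proof of this, using one DG functor and weaker unitality hypotheses. We also show that two other natural repairs of the statement fail.

## 1. Introduction

The study of adjoint monads and comonads goes back to Eilenberg and Moore [EM2]. If a comonad $C$ is left adjoint to a monad $A$, then free $C$-comodules and free $A$-modules form equivalent categories [Kl], [BBW]. For DG coalgebras over a field, Positselski extended this to the derived comodule-contramodule correspondence, given by the functor $\operatorname{Hom}_C(C,-)$ [Po, §5].

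Anno, Arkhipov and Logvinenko [AAL] set up $A_\infty$-algebras and $A_\infty$-coalgebras in any monoidal DG category $\mathcal A$. Their main result [AAL, Theorem 7.1] concerns a strongly homotopy unital $A$ and a bicomodule homotopy counital $C$ which are homotopy adjoint. It asserts that
$$D_c(C)\simeq D_c(A).\tag{1.1}$$

In this paper we do not prove (1.1) as printed, because it is false. We correct it and give a simpler proof of the corrected statement.

### 1.1. Module-comodule correspondence

Let $S$ be a set of compact generators of $\mathcal A$. Write $SA$ and $SC$ for the free modules and comodules on the objects of $S$. In [AAL, §§6.5–6.6] it is asserted that $SC$ is a set of compact generators of $D(C)$, so that $D_c(C)$ is the thick hull $\operatorname{thick}(SC)$. This is the only way in which $D_c(C)$ enters their proof of (1.1). With $D_c(C)$ read in this way, the following is their theorem under weaker hypotheses.

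**Theorem 1.1** (Theorem 4.2). *Let $A$ be weakly homotopy unital and let $C$ be strongly homotopy counital. If they are homotopy adjoint, then the DG functor $\operatorname{Hom}_C(C,-)$ induces an exact equivalence*
$$\operatorname{thick}(SC)\xrightarrow{\ \sim\ }D_c(A).$$
*In particular, (1.1) holds whenever $SC$ is a set of compact generators of $D(C)$.*

The argument in [AAL] passes through the Kleisli and co-Kleisli $A_\infty$-categories and three $A_\infty$-functors. It rests on their theory of bar resolutions and bimodule homotopy units. We need none of these.

Instead, the counit of the adjunction makes $A$ act on the comodule $C$, and so $\operatorname{Hom}_C(C,N)$ is an $A$-module. The map $GA\to\operatorname{Hom}_C(C,GC)$ is invertible because its first component is the adjunction isomorphism. Full faithfulness on free comodules then follows from the Free-Forgetful adjunction. The whole proof is in §§3–4 and uses no result of [AAL].

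### 1.2. Why the statement has to change

**Theorem 1.2** (§5). *In each of the following situations, (1.1) fails for some strictly associative and unital $A$ and some strictly coassociative and counital $C$ homotopy adjoint to it:*

1. *with the definitions of [AAL];*
2. *if the convergence condition that [AAL] imposes on comodules and their morphisms is dropped;*
3. *if $D(C)$ is redefined as the cocomplete triangulated hull of the free comodules.*

The repair in (3) does work when $\mathcal A$ is small and the ambient category is $\mathbf{Mod}\text{-}\mathcal A$, see Corollary 4.3. The application to adjoint triples in [AAL, §8.7] is deduced from (1.1), and we do not re-examine it.

### 1.3. Relation to earlier work

Our functor is an $A_\infty$ version of Positselski's. That the adjunction data amount to a module-comodule structure on $\mathbf 1\oplus C$ is observed in [AAL, §7.1]. A proof by tensor and cotensor products is suggested, but not carried out, in [AAL, §7.2].

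The statements in §3 appear in [AAL], mostly under stronger hypotheses. We prove them by filtering and inserting the unit, as is usual for the $A_\infty$ Yoneda lemma, cf. [Se, Ch. I]. The map $\kappa$ in Lemma 4.1 is modelled on the two-term resolution of a module over a tensor algebra, cf. [CQ].

## 2. Preliminaries

### 2.1. The setting

As in [AAL, §2.3, §5], $\mathcal A$ is a full monoidal subcategory of a monoidal DG category $\mathcal B$ over a commutative ring $k$. The category $\mathcal B$ is strongly pretriangulated, has small direct sums, and is closed: tensoring on either side has a right adjoint DG functor. We write $\mathbf 1$ for the unit, denote tensor products by juxtaposition, and use the Koszul sign rule. An unadorned $\operatorname{Hom}$ is taken in $\mathcal B$.

A closed homogeneous morphism is *invertible* if it is so up to homotopy. We write $\operatorname{loc}(-)$ for the cocomplete triangulated hull. The set $S\subset\mathcal A$ consists of objects compact in $H^0(\mathcal B)$, and $\mathcal A\subset\operatorname{loc}(S)$.

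If $\alpha\in\operatorname{Hom}^1(X,X)$ and $d\alpha+\alpha^2=0$, the *twist* of $X$ is $X$ with its differential changed by $\alpha$. We may assume that $\mathcal B$ has all twists. Indeed, the pairs $(X,\alpha)$ form a closed monoidal DG category with direct sums, into which $\mathcal B$ embeds fully and compatibly with sums. Passing to it changes none of the hulls below, and we only use that $S$ is compact in $\operatorname{loc}(S)$.

We use three standard facts.

- **(F1)** [EM1]. Consider complexes of the form $\prod_{n\ge0}X_n$, filtered by subcomplexes $\prod_{n\ge m}X_n$. A filtered chain map which is a quasi-isomorphism on the associated graded pieces is a quasi-isomorphism.
- **(F2)** [Ne, Theorem 2.1]. Let $\mathcal T$ be a cocomplete triangulated category and $P$ a set of compact objects. If only $0$ is right orthogonal to all shifts of $P$, then $\mathcal T=\operatorname{loc}(P)$, and the compact objects form $\operatorname{thick}(P)$.
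- **(F3)** [BN]. Idempotents split in a cocomplete triangulated category.

### 2.2. Modules and comodules

We recall the definitions of [AAL, §3, §6], replacing each twisted complex by its convolution.

Put $a=A[1]$. The operations of $A$ become degree $1$ maps $b_n\colon a^n\to a$ for $n\ge2$. Twisting $\bigoplus_{n\ge0}a^n$ by the coderivation they induce gives a DG coalgebra $\mathsf B$, with deconcatenation $\nabla\colon\mathsf B\to\mathsf B\mathsf B$. Apart from the differential, $\mathsf B=\mathbf 1\oplus a\mathsf B$. Write $b=\sum b_n\colon a\mathsf B\to a$.

For $f\colon E\mathsf B\to F$ and $g\colon F\mathsf B\to G$, put $g*f=g\circ f\mathsf B\circ E\nabla$. The *first component* $f_1$ is the restriction of $f$ to $E$. We call $f$ *strict* if it has no other components.

A *module* is an object $E\in\mathcal B$ with a degree $1$ map $p\colon E\mathsf B\to E$ such that $p_1=0$ and $dp+p*p=0$. We write $p_2$ for the restriction of $p$ to $Ea$. Modules form a DG category with composition $*$ and
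$$\operatorname{Hom}_A((E,p),(F,q))=\operatorname{Hom}(E\mathsf B,F),\qquad Df=df+q*f-(-1)^{|f|}f*p.$$
The *bar construction* $\mathsf B(E)$ is the twist of $E\mathsf B$ by $p\mathsf B\circ E\nabla$. The *free module* $GA$ is a shift of $(Ga,Gb)$.

Dually, put $c=C[-1]$. The operations $\delta_n\colon c\to c^n$ make $\Omega=\bigoplus_{n\ge0}c^n$ a DG algebra, with concatenation $\mu$. They sum to a map $\delta\colon c\to c\Omega$. For $f\colon L\to M\Omega$ and $g\colon M\to N\Omega$, put $g\cdot f=N\mu\circ g\Omega\circ f$.

A *comodule* is an object $N$ with a degree $1$ map $r\colon N\to Nc\Omega\subset N\Omega$ such that $dr+r\cdot r=0$. We write $r_2$ for its component in $Nc$. We have
$$\operatorname{Hom}_C((M,r),(N,r'))=\operatorname{Hom}(M,N\Omega),\qquad Df=df+r'\cdot f-(-1)^{|f|}f\cdot r.$$
The *free comodule* $GC$ is a shift of $(Gc,G\delta)$. That $\Omega$ is a direct sum and not a product is the convergence condition of [AAL, Definition 2.1 and the opening of §6].

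The category $\mathcal B$ acts on modules and comodules from the left. Both homotopy categories are triangulated and cocomplete, with cones and sums formed on the underlying objects.

### 2.3. Units and derived categories

The algebra $A$ is *weakly homotopy unital* if there is a closed $e\colon\mathbf 1\to a$ of degree $-1$ such that $b_2\circ ea$ and $b_2\circ ae$ are homotopic to $\pm\mathrm{id}$. Strong homotopy unitality gives this on first components. Call a module $E$ *unital* if $\theta_E=p_2\circ Ee$ is invertible in $\mathcal B$. Free modules are unital.

The coalgebra $C$ is *strongly homotopy counital* if there is a closed $e'\colon c\to\mathbf 1$ of degree $-1$ such that the comodule endomorphism $v'=e'\Omega\circ\delta$ of $c$ is homotopic to $\pm\mathrm{id}$, and likewise for left comodules. A bicomodule homotopy counit contains these data: they are its components with no factor $C$ on the left, or none on the right. Call a comodule $N$ *counital* if $\theta_N=Ne'\circ r_2$ is invertible in $\mathcal B$. Free comodules are counital, by the first component of the condition for left comodules.

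From now on $A$ and $C$ satisfy these two conditions.

A module $E$ is *$H$-unital* if $\mathsf B(E)$ is contractible. A comodule $N$ is *strongly $H$-counital* if its cobar construction $N\to NC\to NC^2\to\cdots$ is contractible as a twisted complex of comodules. The categories $D(A)$ and $D(C)$ are the cocomplete triangulated hulls of such modules and comodules with underlying object in $\mathcal A$. Their compact objects form $D_c(A)$ and $D_c(C)$.

### 2.4. Homotopy adjunction

A homotopy adjunction [AAL, Definition 7.1] consists of maps $\eta_i\colon\mathbf 1\to C^iA$ and $\epsilon_i\colon A^iC\to\mathbf 1$ for $i\ge1$. After shifting, the latter form a degree $0$ map $\epsilon\colon\mathsf Bc\to\mathbf 1$ which vanishes on $\mathbf 1c$. We use only two of the defining conditions.

First, $\eta_1$ and $\epsilon_1$ are the unit and counit of an adjunction in $H^0(\mathcal A)$. Hence for all $T,G\in\mathcal B$ we have a quasi-isomorphism
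$$\operatorname{Hom}(T,Ga)\to\operatorname{Hom}(Tc,G),\qquad x\mapsto G\epsilon_1\circ xc.\tag{2.1}$$

Second, the $\epsilon_i$ fit into a twisted complex $\cdots\to A^2C\to AC\to\mathbf 1$. Define nested evaluations $\epsilon^{(n)}\colon\mathsf Bc^n\to\mathbf 1$ by
$$\epsilon^{(1)}=\epsilon,\qquad\epsilon^{(n+1)}=\epsilon\circ\mathsf B\epsilon^{(n)}c\circ\nabla c^{n+1}.$$
The twisted complex equations with target $\mathbf 1$ then read
$$d\epsilon=\sum_{n\ge2}\epsilon^{(n)}\circ\mathsf B\delta_n.\tag{2.2}$$
The terms involving the operations of $A$ are contained in $d\epsilon$, since $\mathsf B$ is twisted. The nested evaluations are printed in [AAL] without signs, and we have supplied the Koszul signs.

## 3. Free modules and free comodules

### 3.1. The homotopy lemma

**Lemma 3.1.** *A closed morphism of modules $f\colon E\to F$ is invertible if $f_1$ is.*

*Proof.* For any module $T$ we have $\operatorname{Hom}_A(T,E)=\prod_n\operatorname{Hom}(Ta^n,E)$. Composition with $f$ is filtered, and acts by $f_1$ on the graded pieces. Apply (F1) and the Yoneda lemma. ∎

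**Lemma 3.2.** *A module is $H$-unital if and only if it is unital.*

*Proof.* Let $s$ be the endomorphism of $\mathsf B(E)$ which appends $e$ on the right. In $ds$ all terms cancel except those where an operation absorbs the appended $e$. So $ds$ preserves the filtration by the $\bigoplus_{n\le m}Ea^n$. It acts by $\theta_E$ on $E$, and by $Ea^{n-1}\theta_a$ on the $n$-th graded piece for $n\ge1$.

Applying (F1) to $\operatorname{Hom}(-,T)$ for all $T$, we see that $ds$ is invertible on $\mathsf B(E)/E$. Hence it is invertible on $\mathsf B(E)$ if and only if $\theta_E$ is invertible. Being a boundary, it is invertible if and only if $\mathsf B(E)$ is contractible. ∎

Taking $E=A$ shows that weak homotopy unitality implies $H$-unitality, which was expected to fail in [AAL, §4.1].

### 3.2. Free-Forgetful adjunctions

**Lemma 3.3.** *Let $G\in\mathcal B$, let $(E,p)$ be a unital module, and let $(N,r)$ be a counital comodule. The following are quasi-isomorphisms of degree $1$:*
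$$\gamma\colon\operatorname{Hom}(G,E)\to\operatorname{Hom}_A(Ga,E),\qquad\gamma(f)=p\circ fa\mathsf B,$$
$$\gamma'\colon\operatorname{Hom}(N,G)\to\operatorname{Hom}_C(N,Gc),\qquad\gamma'(f)=f\Omega\circ r.$$

*Proof.* Give $G$ the zero action and let $Z=\operatorname{Hom}_A((G,0),E)=\operatorname{Hom}(G\mathsf B,E)$. The decomposition $\mathsf B=\mathbf 1\oplus a\mathsf B$ gives an exact sequence of complexes
$$0\to\operatorname{Hom}_A(Ga,E)\to Z\to\operatorname{Hom}(G,E)\to0$$
with connecting map $\gamma$. So it suffices to show that $Z$ is acyclic.

Let $v=\gamma(e)$, a closed endomorphism of the module $a$. It is invertible by Lemma 3.1, since $v_1=b_2\circ ea$. Let $s=e\mathsf B\colon\mathsf B\to a\mathsf B\subset\mathsf B$. Then $ds$ vanishes on $\mathbf 1$ and equals $v\mathsf B\circ a\nabla$ on $a\mathsf B$. Also $\nabla\circ s=s\mathsf B\circ\nabla+\mathbf 1\otimes s$, where the last term lands in $\mathbf 1\mathsf B\subset\mathsf B\mathsf B$.

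Define $h(f)=(-1)^{|f|}f\circ Gs$ for $f\in Z$, and let $f'$ be the restriction of $f$ to $Ga\mathsf B$. The formulas for $ds$ and $\nabla\circ s$ give
$$(Dh+hD)f=f'*Gv-p\circ Es\circ f_1\mathsf B.$$
Thus $Dh+hD$ acts on the subcomplex by precomposition with $Gv$, and on the quotient by postcomposition with $-\theta_E$. Both are quasi-isomorphisms. So the null-homotopic map $Dh+hD$ is a quasi-isomorphism, and $Z$ is acyclic.

For $\gamma'$, reverse the arrows. The complex $\operatorname{Hom}_C(N,(G,0))$ has subcomplex $\operatorname{Hom}_C(N,Gc)$, quotient $\operatorname{Hom}(N,G)$, and connecting map $\pm\gamma'$. Let $h$ apply $e'$ to the first factor $c$ of $\Omega$. Then $Dh+hD$ acts on the subcomplex by postcomposition with $Gv'$, and on the quotient by precomposition with $-\theta_N$. Here $v'$ is invertible by hypothesis, and we conclude as before. ∎

### 3.3. The derived category of an algebra

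**Proposition 3.4.** $D_c(A)=\operatorname{thick}(SA)$.

*Proof.* Let $\mathcal U$ be the homotopy category of $H$-unital modules whose underlying objects lie in $\operatorname{loc}(S)$. It is triangulated and cocomplete, and $SA\subset D(A)\subset\mathcal U$ by Lemma 3.2.

For $G\in S$ and $E\in\mathcal U$, Lemmas 3.2 and 3.3 identify the cohomology of $\operatorname{Hom}_A(GA,E)$ with that of $\operatorname{Hom}(G,E)$, compatibly with direct sums. So $GA$ is compact in $\mathcal U$. If this cohomology vanishes for all $G\in S$, then $E$ is contractible in $\mathcal B$, and hence as a module by Lemma 3.1. By (F2), $\mathcal U=\operatorname{loc}(SA)=D(A)$, and its compact objects form $\operatorname{thick}(SA)$. ∎

## 4. Module-comodule correspondence

Let $A$ and $C$ be homotopy adjoint.

### 4.1. The action of $A$ on $C$

For comodule morphisms $f\colon\mathsf BL\to M$ and $g\colon\mathsf BM\to N$, put $g\star f=g\cdot\mathsf Bf\cdot\nabla L$. This product is associative and satisfies the Leibniz rule, because $\nabla$ is closed and coassociative.

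**Lemma 4.1.** *There is $\lambda\in\operatorname{Hom}^1_C(\mathsf Bc,c)$ which vanishes on $\mathbf 1c$, restricts to $\lambda_1=\epsilon_1\Omega\circ a\delta$ on $ac$, and satisfies $D\lambda+\lambda\star\lambda=0$.*

*Proof.* For $j\ge1$ let
$$\phi_j\colon\ \mathsf Bc\xrightarrow{\mathsf B\delta}\mathsf B\Omega\twoheadrightarrow\mathsf Bc^j\Omega\xrightarrow{\epsilon^{(j)}\Omega}\Omega.$$
It vanishes on $a^ic$ for $i<j$, so $\phi=\sum_j\phi_j$ is defined. By (2.2), the component of $\phi$ in $\mathbf 1$ is $d\epsilon$. Let $\lambda$ be its component in $c\Omega$, so that $\phi=d\epsilon+\lambda$. The values of $\lambda$ on $\mathbf 1c$ and $ac$ are as claimed.

Regard $\epsilon$ as an element of $\operatorname{Hom}_C(\mathsf Bc,(\mathbf 1,0))=\operatorname{Hom}(\mathsf Bc,\Omega)$. Let $\iota$ be the closed element of this complex given by $\mathsf Bc\twoheadrightarrow c\subset\Omega$. Directly from the definitions,
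$$D\epsilon=d\epsilon-\phi_1,\qquad\iota\star\lambda=\lambda,\qquad\epsilon\star\lambda=\phi-\phi_1.$$
Hence $\kappa=\iota-\epsilon$ satisfies $D\kappa=\phi_1-d\epsilon=\kappa\star\lambda$. Differentiating again gives $\kappa\star(D\lambda+\lambda\star\lambda)=0$.

It remains to cancel $\kappa$. Suppose that $x\in\operatorname{Hom}_C(\mathsf Bc,c)$ vanishes on $a^ic$ for all $i<n$. Then $\kappa\star x=x$ on $a^nc$, because $\epsilon$ vanishes on $\mathbf 1c$. By induction, $\kappa\star x=0$ implies $x=0$. ∎

### 4.2. The functor $\operatorname{Hom}_C(C,-)$

Let $N$ be a comodule, and let $[c,-]$ be right adjoint to $(-)c$. As graded modules, $\operatorname{Hom}_C(Tc,N)=\operatorname{Hom}(T,[c,N\Omega])$ for all $T\in\mathcal B$. The two differentials differ by an operator natural in $T$. By the Yoneda lemma there is therefore a twist $\Phi N$ of $[c,N\Omega]$, and a closed morphism $\mathrm{ev}\colon(\Phi N)c\to N$, giving isomorphisms of complexes
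$$\operatorname{Hom}(T,\Phi N)\xrightarrow{\ \sim\ }\operatorname{Hom}_C(Tc,N),\qquad x\mapsto\mathrm{ev}\cdot xc.\tag{4.1}$$

Write $E=\Phi N$, and use (4.1) to define $p\colon E\mathsf B\to E$ by
$$\mathrm{ev}\cdot pc=-\mathrm{ev}\cdot E\lambda.\tag{4.2}$$
Then $p_1=0$ and $\mathrm{ev}\cdot(dp)c=-\mathrm{ev}\cdot E(D\lambda)$. The odd maps $p$ and $\lambda$ anticommute when they act on different factors, so
$$\mathrm{ev}\cdot(p*p)c=-\mathrm{ev}\cdot E\lambda\cdot p\mathsf Bc\cdot E\nabla c=\mathrm{ev}\cdot pc\cdot E\mathsf B\lambda\cdot E\nabla c=-\mathrm{ev}\cdot E(\lambda\star\lambda).$$
By Lemma 4.1, $(E,p)$ is a module.

For a comodule morphism $f\colon N\to N'$, define $\Phi f$ by $\mathrm{ev}\cdot(\Phi f)c=f\cdot\mathrm{ev}$. Then (4.2) gives
$$\Phi f\circ p=(-1)^{|f|}\,p\circ(\Phi f)\mathsf B.\tag{4.3}$$
Regarding each $\Phi f$ as a strict morphism of modules, we obtain a DG functor $\Phi$ from comodules to modules. Up to a shift, it is the functor called $\operatorname{Hom}_C(C,-)$ in §1.

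### 4.3. The equivalence

**Theorem 4.2** (Module-comodule correspondence). *For every $G\in\mathcal B$, the module $\Phi(Gc)$ is homotopy equivalent to $GA$. The functor $\Phi$ induces an exact equivalence $\operatorname{thick}(SC)\simeq D_c(A)$.*

*Proof.* Let $j\colon G\to\Phi(Gc)$ correspond to the identity under (4.1). Consider the closed degree $1$ morphism of modules
$$u=\gamma(j)\colon Ga\to\Phi(Gc),\qquad u_1=p_2\circ ja.$$
For $x\colon T\to Ga$, formula (4.2) shows that $u_1\circ x$ corresponds under (4.1) to
$$-G\lambda_1\cdot xc=\pm(G\epsilon_1\circ xc)\Omega\circ T\delta=\pm\gamma'(G\epsilon_1\circ xc).$$
So, up to sign, composition with $u_1$ is the quasi-isomorphism (2.1) followed by the quasi-isomorphism $\gamma'$ for the counital comodule $Tc$. This holds for all $T$, so $u_1$ is invertible. By Lemma 3.1, $u$ is invertible. This proves the first assertion.

Now let $N=Hc$ be a free comodule. The module $\Phi N$ is homotopy equivalent to $HA$, and hence is unital by Lemma 3.2. A morphism $f\colon Gc\to N$ corresponds under (4.1) to $\Phi f\circ j$, and (4.3) gives $\Phi f*u=\pm\gamma(\Phi f\circ j)$. Thus the following square commutes up to sign:
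$$\begin{array}{ccc}
\operatorname{Hom}_C(Gc,N)&\xrightarrow{\ \Phi\ }&\operatorname{Hom}_A(\Phi(Gc),\Phi N)\\
{\scriptstyle(4.1)}\downarrow&&\downarrow{\scriptstyle(-)*u}\\
\operatorname{Hom}(G,\Phi N)&\xrightarrow{\ \gamma\ }&\operatorname{Hom}_A(Ga,\Phi N).
\end{array}$$
The left, bottom and right maps are quasi-isomorphisms, and therefore so is the top one.

It follows that the exact functor $H^0(\Phi)$ is fully faithful on $\operatorname{thick}(SC)$. By (F3) the essential image of this subcategory is thick, so it equals $\operatorname{thick}(SA)$. By Proposition 3.4 this is $D_c(A)$. ∎

The last sentence of Theorem 1.1 follows by (F2).

**Corollary 4.3.** *Suppose that for each $G\in S$ the DG functor $\operatorname{Hom}(GC,-)$ commutes with direct sums up to isomorphism of complexes. This holds when $\mathcal A$ is small and $\mathcal B=\mathbf{Mod}\text{-}\mathcal A$. Then the category of compact objects of $\operatorname{loc}(SC)$ is equivalent to $D_c(A)$.*

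*Proof.* The functor $N\mapsto\operatorname{Hom}_C(Gc,N)=\operatorname{Hom}(Gc,N\Omega)$ commutes with direct sums. So $SC$ consists of compact objects. Apply (F2) and Theorem 4.2. ∎

## 5. Examples

We now prove Theorem 1.2. Let $k$ be a field. In each example $A$ and $C$ are strict and strictly (co)unital, and $\eta_i=\epsilon_i=0$ for $i\ge2$. The maps $\eta_1$ and $\epsilon_1$ intertwine multiplication and comultiplication exactly. So all the hypotheses of [AAL, Theorem 7.1] hold.

### 5.1. The dual numbers

Let $\mathcal A=\mathcal B$ be the category of complexes of vector spaces, with $S=\{k\}$. Take $A=k[x]/(x^2)$ and $C=A^*$, with the usual coevaluation and evaluation. Let $K=k$ be the simple comodule.

*The comodule $K$ lies in $D(C)$.* The convolution of its cobar construction is a comodule $N$ with underlying complex $k\to C\to C^2\to\cdots$. This complex is acyclic, because $C$ has a counit. Since $N$ is bounded below and $c$ lies in degree $1$, the sum $N\Omega$ is finite in each degree. Hence $\operatorname{Hom}_C(N,N)=\prod_n\operatorname{Hom}(N,Nc^n)$, which is acyclic by (F1). So $K$ is strongly $H$-counital.

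*It is compact.* For any comodule $M$, the graded space underlying $\operatorname{Hom}_C(K,M)$ is $M\Omega$, and this commutes with direct sums.

*It has self-extensions in all positive degrees.* The complex $\operatorname{Hom}_C(K,K)$ is dual to the bar complex computing $\operatorname{Tor}^A(k,k)$. So its cohomology is $k$ in every degree $n\ge0$.

On the other hand, $D_c(A)=\operatorname{thick}(A)$, and the cohomology of $\operatorname{Hom}_A(A,A)$ is $A$. So every $X\in D_c(A)$ has $\operatorname{Hom}(X,X[n])=0$ for $n\gg0$. Thus there is no exact equivalence $D_c(C)\simeq D_c(A)$. This proves Theorem 1.2(1).

The step that fails is the assertion in [AAL, §6.5] that free comodules generate $D(C)$. The comodule $K$ has a bounded below resolution by free comodules, but Corollary 4.3 shows that $K\notin\operatorname{loc}(SC)$. This is the familiar difference between the homotopy category of injectives and the derived category [Kr].

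### 5.2. Products in place of direct sums

In this subsection only, drop the convergence condition, so that $\operatorname{Hom}_C(M,N)=\prod_n\operatorname{Hom}(M,Nc^n)$. Written in components, comodules are then modules in the opposite category. The proofs of Lemmas 3.1–3.3 apply to them componentwise. In particular, $D(C)$ contains the free comodules and consists of counital ones.

Let $U$ be the set of finite words in the alphabet $\mathbb N$. For $u\neq\emptyset$, let $u^-$ be $u$ without its last letter. Let $\mathcal A=\mathcal B$ be the category of $U\times U$-graded complexes, with $(XY)_{t,w}=\bigoplus_uX_{t,u}\otimes Y_{u,w}$. Let $S$ consist of the one-dimensional objects $k_{t,u}$. Take the square-zero extensions
$$C=\mathbf 1\oplus\bigoplus_{u\ne\emptyset}k_{u,u^-},\qquad A=\mathbf 1\oplus\bigoplus_{u\ne\emptyset}k_{u^-,u}.$$
Pairing $\mathbf 1$ with $\mathbf 1$ and $k_{u^-,u}$ with $k_{u,u^-}$ makes them adjoint. We have $D_c(A)\ne0$, since it contains the nonzero modules $k_{t,u}A$. We claim that $D_c(C)=0$.

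Suppose that $K\in D(C)$ is compact and nonzero. By Lemma 3.3 its underlying object is compact, so its cohomology is finite-dimensional. By Lemma 3.1 this cohomology is nonzero. Fix $t$ such that the finite set $\Sigma=\{u:H^\bullet(K_{t,u})\ne0\}$ is nonempty.

Take a shortest word of $\Sigma$. Append a letter so that no word of $\Sigma$ begins with the result, and then continue arbitrarily. This gives an infinite word, exactly one of whose prefixes $u_0=\emptyset,u_1,u_2,\dots$ lies in $\Sigma$.

Let $I_n=k_{t,u_n}C$. Then $I_0=k_{t,u_0}$ and $I_n=k_{t,u_n}\oplus k_{t,u_{n-1}}$ for $n\ge1$. The identity maps of the common summands define an exact complex of comodules
$$J=(\cdots\to I_2\to I_1\to I_0).$$
It is contractible by Lemma 3.1. It is also the homotopy colimit of its subcomplexes $J_n=(I_n\to\cdots\to I_0)$. Since $K$ is compact, $\varinjlim H^\bullet\operatorname{Hom}_C(K,J_n)=0$.

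But $H^\bullet\operatorname{Hom}_C(K,I_n)=H^\bullet(K_{t,u_n})^*$ is nonzero for exactly one $n$, so this colimit is nonzero. This contradiction proves Theorem 1.2(2). The same argument applies with $\operatorname{loc}(SC)$ in place of $D(C)$.

### 5.3. The cocomplete hull of the free comodules

We return to the convention of [AAL], with $\mathcal A=\mathcal B$ and $S$ as in §5.1.

Let $C$ be a conilpotent DG coalgebra with reduced cobar construction $R$. By [Po, Theorems 4.4 and 6.4], the homotopy category of graded-injective DG comodules is equivalent to the coderived category of $C$, and the latter is equivalent to $D(R)$. Under these equivalences $C$ goes to $k$.

This homotopy category embeds fully, preserving sums, into that of $A_\infty$-comodules. Indeed, $\operatorname{Hom}_C(M,N)$ is the complex of strict comodule maps from $M$ to the cobar resolution $N\Omega C$. The cone of $N\to N\Omega C$ is the direct sum totalisation of a bounded below exact complex, and so is coacyclic. For graded-injective $N$ this map is therefore a homotopy equivalence. Hence $\operatorname{loc}(SC)$ is equivalent to $\operatorname{loc}(k)\subset D(R)$.

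Let $C_0=k\oplus k\xi$ with $\xi$ primitive of degree $-1$, and let $A=C_0^*$. The reduced cobar construction of $C_0$ is $R_0=k[z]$, with $z$ in degree $0$. Let $W$ be an infinite-dimensional vector space over $k(z)$. Its Koszul complex $M=(W\xrightarrow{z}W)$ is an acyclic right $C_0$-comodule. Give it the trivial left coaction, and let $C=C_0\oplus M$ be the square-zero extension.

The maps $C_0\to C\to C_0$ are coalgebra maps and mutually inverse homotopy equivalences of complexes. Transporting coevaluation and evaluation along them makes $C$ homotopy adjoint to $A$. Again $D_c(A)\ne0$. We claim that $\operatorname{loc}(k)\subset D(R)$ has no nonzero compact objects.

The algebra $R$ is freely generated over $R_0$ by $M[-1]$. As an $R$-$R_0$-bimodule, the kernel of $R\to R_0$ is $R\otimes(M\otimes R_0)[-1]$. Here $M\otimes R_0$ carries the twisted differential and is the Koszul resolution of $W$. So for $K\in D(R)$ and $L=K\otimes^{\mathbf L}_RR_0$ we have an exact triangle in $D(R_0)$:
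$$K\otimes_kW[-1]\to K\to L.$$

Let $K\in\operatorname{loc}(k)$ be nonzero. Its cohomology is $z$-power torsion, so $L\otimes_{R_0}k(z)\simeq K\otimes_kW$. Hence some $H^i(L)$ contains elements $y_1,y_2,\dots$ which are linearly independent over $k[z]$.

Let $P=k(z)/k[z]_{(z)}$. Choose a $k[z]$-linear map $H^i(L)\to\bigoplus_nk(z)$ sending $y_n$ to $z^{-1}$ in the $n$-th summand, and project to $\bigoplus_nP$. All components of the resulting map are nonzero. Since $\bigoplus_nP$ is injective, the map is induced by a morphism $L\to\bigoplus_nP[-i]$.

By adjunction we get a morphism $K\to\bigoplus_nP[-i]$ in $D(R)$ with all components nonzero. The module $P$ is a union of iterated extensions of $k$, so it lies in $\operatorname{loc}(k)$. Thus $K$ is not compact in $\operatorname{loc}(k)$. This proves Theorem 1.2(3).
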